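# Partial theta series modulo m and all congruences for three-dimensional corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and El Bachraoui gave sufficient conditions for congruences modulo 2 and 3 for restricted odd three-dimensional corners. We prove that there are no other congruences, for any modulus and on any arithmetic progression. The main tool is an independence theorem for partial theta series over modular forms modulo $m$. It also answers a question of Banerjee and Dastidar on odd unimodal sequences.

## 1. Previous work and new results

Put $T_j=j(j+1)/2$ and $\Psi(q)=\sum_{j\ge0}(-1)^jq^{T_j}$. Andrews and El Bachraoui [AE] study the number $c_{3,o}(n)$ of restricted odd three-dimensional corners and a three-color partition function $p_{3,do}(n)$. By [AE, (11.1) and Thm. 6.10],
$$2\sum c_{3,o}(n)q^n=(-q;q)_\infty^3\Psi(q)-\Psi(q^2),\qquad \sum\bigl(p_{3,do}(n+1)-4c_{3,o}(n)\bigr)q^n=\Psi(q^2).\tag{1}$$
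Let $R_M=\{T_{2a+1}+T_b \bmod M\}$ and $S_M=\{j(j+1)\bmod M\}$. For $0\le r<M$, consider two conditions:

- **(C2)** $r\notin R_M$.
- **(C3)** $3\mid M$, $r\equiv2\pmod 3$ and $r\notin S_M$.

The main arithmetic result of [AE] consists of Theorems 7.1 and 7.2 there. Condition (C2) implies $2\mid c_{3,o}(Mn+r)$, and (C3) implies $3\mid c_{3,o}(Mn+r)$. Moreover, (C2) holds exactly when $v_p(4r+1)$ is odd and less than $v_p(M)$ for some prime $p\equiv3\pmod4$.

The authors also prove that the side rank is equidistributed modulo 3 at weights $6n+5$. They ask which congruences arise from cancellation rather than from support exclusion. To my knowledge these are the best previous results. We prove the converse for all moduli.

**Theorem 1.** Let $\gamma(M,r)$ be the product of those $\ell\in\{2,3\}$ for which (C$\ell$) holds. For every $n_0\ge0$:

(a) $\gcd\{c_{3,o}(Mn+r):n\ge n_0\}=\gamma(M,r)$.

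(b) $\gcd\{p_{3,do}(Mn+r+1):n\ge n_0\}$ equals $4\gamma(M,r)$ if $r\notin S_M$, and equals $1$ otherwise.

(c) The side rank is equidistributed modulo $b\ge2$ at all weights $Mn+r$ with $n\ge n_0$ if and only if $b=3$ and (C3) holds.

The ordinary and odd corners of [AE] are the unimodal and odd unimodal sequences. Their generating functions are [AE, BL]
$$\sum \mathrm u(n)q^n=\frac{\Psi(q)}{(q;q)_\infty^2},\qquad \sum\mathrm{ou}(n)q^n=(-q;q)_\infty^2\Psi(q^2)-\sum_{j\ge0}(-1)^jq^{3j^2+2j}(1+q^{2j+1}).\tag{2}$$
Congruences are known for $\mathrm u$ modulo 2 [AE] and for $\mathrm{ou}$ modulo 4 [BD]. Banerjee and Dastidar [BD, §5] ask whether $\mathrm{ou}$ has congruences modulo $2^\alpha$ with $\alpha\ge3$. It does not.

**Theorem 2.** On every arithmetic progression, the gcd of the values of $\mathrm u$ divides $2$, and the gcd of the values of $\mathrm{ou}$ divides $4$.

By contrast, the partition function has congruences modulo every prime $\ell\ge5$ [On]. The non-existence results of [Rd, AK, Rm] require the generating function to become modular on a suitable progression. For products of partial theta series and modular forms we use the following theorem instead.

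**Theorem 3.** Let $(f_n)_{n\in\mathbb Z}$ be a periodic sequence of weakly holomorphic modular forms of integral weight $\kappa$, with $f_0=0$. Let $h$ be weakly holomorphic of weight $\kappa+\frac12$. Assume that all these forms are on some $\Gamma_1(4N)$ and have integer coefficients. If
$$\sum_{n\ge1}f_n(q)\,q^{n^2}\equiv h\pmod m,$$
then $f_n\equiv f_{-n}\pmod m$ for all $n$.

Thus the only such relations are those among ordinary theta series.

In §§3–4 we show that a single relation forces the dissections of a partial theta series to span a finite-dimensional space over the field of modular functions. In §5 we show that this is incompatible with the angular distribution of Gaussian primes. Section 6 deduces Theorems 1 and 2.

Three ideas are borrowed. The use of the $q$-expansion principle follows Radu [Rd]. Step 1 of Proposition 9 is the Gleason–Prange symmetry of quadratic residue codes. Removing singularities by means of an additional Mahler equation is in the spirit of [AB, SS].

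## 2. Reduction and conventions

Fix a prime $\ell$ and a valuation ring $\mathcal O\subset\overline{\mathbb Q}$ above $\ell$, with residue field $k=\overline{\mathbb F}_\ell$. In §§2–5, a *form* is the reduction of a holomorphic modular form of integral weight with coefficients in $\mathcal O$. We use two standard facts.

- **The $q$-expansion principle** [DR, VII.3.12]. If $h\in M_\kappa(\Gamma(n))$ reduces to $0$, then so does $h|\gamma$, provided the $\ell$-part of $n$ divides the lower left entry of $\gamma\in SL_2(\mathbb Z)$.
- **Sturm's bound** [St]. A nonzero form of weight $\kappa$ on $\Gamma_1(n)$ vanishes to order at most $\kappa n^2$.

Let $\vartheta=\sum_{n\ge1\text{ odd}}q^{n^2}$, which is modular of weight $\frac12$.

**Proposition 4.** Let $4\ell\mid N$, and let $\phi_1,\dots,\phi_t\in\mathbb F_\ell[[q]]$ be linearly independent forms of weight $\kappa$ on $\Gamma_1(N)$. Let $w_s:\mathbb Z/N\to\mathbb F_\ell$ and $G_s=\sum_{n\ge1}w_s(n)q^{n^2}$. If $\sum_s\phi_sG_s=0$, then $w_s(a)=w_s(-a)$ for every $s$ and every even $a$.

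*Proposition 4 implies Theorem 3.* First let $m=\ell$. Replace $f_n$ by $\Delta^j(\vartheta^2f_n-1_{n\text{ odd}}\vartheta h)$ with $j$ large. This makes the $f_n$ holomorphic and the right side zero. Replacing $q$ by $q^4$ doubles all indices $n$. Now expand the reductions of the $f_n$ in a basis of their span and apply the proposition.

For $m=\ell^e$ we use induction on $e$. Choose an even periodic sequence $f'_n\in\{f_n,f_{-n}\}$. By the case $e=1$, we have $f_n\equiv f'_n\pmod\ell$. The series $h'=\frac12\sum_{n\in\mathbb Z}f_n'q^{n^2}$ is modular of weight $\kappa+\frac12$ and has integer coefficients. Apply the case $\ell^{e-1}$ to $(f_n-f'_n)/\ell$ and $(h-h')/\ell$. The result for general $m$ follows. ∎

Fix the data of Proposition 4; implied constants may depend on them. A *solution* is a vector $g\in k((q))^t$ with $\phi\cdot g=0$. Its *exponents* are the $n$ for which the coefficient of $q^n$ is nonzero, and its *order* is the least exponent. It is *supported on* $Y\subset\mathbb Z/L$ if all its exponents reduce into $Y$. Write $\square_L$ for the set of squares modulo $L$, and $\square_L^\times$ for the set of squares of units.

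For $u\in\mathbb Z/L$, let $h^{[u]}$ be the part of $h$ with exponents in the class $u$. Each $\phi_s^{[u]}$ is a form on $\Gamma_1(NL^2)$. If $g$ is a solution, then $x_u=g^{[u]}$ satisfies
$$\sum_{u\in\mathbb Z/L}\phi^{[v-u]}\cdot x_u=0\qquad(v\in\mathbb Z/L).\tag{3}$$
Conversely, if arbitrary $x_u\in k((q))^t$ satisfy (3), then
$$g_j=\sum_ux_u^{[u-j]}\qquad(j\in\mathbb Z/L)\tag{4}$$
are solutions, and $x_u=\sum_jg_j^{[u-j]}$.

So the system (3) is $\mathbb Z/L$-graded. Its nullity, with $x_u=0$ for $u\notin Y$, equals the $k((q^L))$-dimension of the space of solutions supported on $Y$. The same holds when further linear equations are imposed and dissected in this way.

## 3. Sparse solutions

In this section $L$ is prime to $N$, and $\zeta\in k$ is the reduction of $e^{2\pi i/L}$.

**Lemma 5.** Let $\gamma=\begin{pmatrix}\alpha&\beta\\c&\delta\end{pmatrix}\in SL_2(\mathbb Z/L)$, and suppose that $\alpha+ac$ is a unit for all $a\in D\subset\mathbb Z/L$. Every homogeneous polynomial relation over $k$ among the $\phi_s(\zeta^aq)$, $a\in D$, remains true when each $a$ is replaced by $a'=(\beta+a\delta)/(\alpha+ac)$.

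*Proof.* Lift $\gamma$ to $\Gamma(N)$, and lift $a,a'$ to multiples of $N$. Multiplying out shows that
$$\begin{pmatrix}1&a\\0&L\end{pmatrix}\gamma\begin{pmatrix}1&a'\\0&L\end{pmatrix}^{-1}\in\Gamma(N).$$
Hence, in characteristic zero, $\phi_s(\frac{\tau+a}L)|\gamma=\phi_s(\frac{\tau+a'}L)$. These functions have level $NL$. Lift the relation to $\mathcal O$ and apply the $q$-expansion principle. ∎

Taking $\gamma$ diagonal, we see that homogeneous relations among the $\phi_s^{[u]}$ are preserved by $u\mapsto d^2u$, for every unit $d$.

**Lemma 6.** There is a constant $C$ with the following property. Let $(g_i)_{i\in I}$ be a finite family in $k[[q]]^t$, not all divisible by $q$, with $g_i$ supported on $Y_i\subset\mathbb Z/L$. Suppose that $\phi\cdot g_i\equiv0\pmod{q^X}$ for all $i$, where $X>C|I|L^5$. Then for each unit $d$ modulo $L$ there are solutions $h_i$, not all zero, with $h_i$ supported on $d^2Y_i$. They can be chosen to satisfy all the $k$-linear relations satisfied by the $g_i$.

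*Proof.* Take unknowns $x_{i,u}$ with $u\in Y_i$. Impose (3) for each $i$, and impose the $k$-linear relations for each $u$. There are $n\le t|I|L$ scalar unknowns, and each $n\times n$ minor is a form of weight at most $\kappa n$ on $\Gamma_1(NL^2)$.

The vector $(g_i^{[u]})$ has a unit entry and solves the system modulo $q^X$. So every such minor is divisible by $q^X$, and it vanishes by Sturm's bound. By Lemma 5, the minors of the system for the sets $d^2Y_i$ also vanish. Take a nonzero graded element of the kernel of that system. ∎

**Lemma 7.** A solution of order $0$ has infinitely many exponents, and the first $T$ of them are $O(T^{10})$.

*Proof.* By linear independence, there is $b$ such that no nonzero $k$-combination of the $\phi_s$ is divisible by $q^b$. Hence every nonzero solution has at least two exponents, and its first two differ by less than $b$.

Suppose that a solution of order $0$ has at most $T$ exponents below $X$. Choose a prime $L$ with $4bT^2+N<L\ll T^2$, and let $Y$ be the set of these exponents modulo $L$. At most $2bT^2$ units $d$ satisfy $d^2(u-u')\in\{1,\dots,b\}$ for some $u,u'\in Y$. For any other unit $d$, no nonzero solution is supported on $d^2Y$. Lemma 6, applied to the truncated solution, gives $X\le CL^5$. ∎

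Let $\Lambda_Q\subset\mathbb Z/Q$ be the set of orders of nonzero solutions supported on $\square_Q$.

**Lemma 8.** If $Q$ is a product of at least $y^{0.9}$ distinct primes in $(y,2y]$, then $|\Lambda_Q|\le Q^{o(1)}$ as $y\to\infty$.

*Proof.* Put $T=\lceil y^{2/3}\rceil$. Write the first $T$ exponents of a solution of order $n$ as $n+A$. By Lemma 7, $A\subset[0,y^7]$, so there are $Q^{o(1)}$ possible sets $A$. Fix one of them.

A nonzero difference of elements of $A$ has at most six prime factors exceeding $y$. If $|A\bmod p|<T/2$, then at least $T/2$ pairs from $A$ are congruent modulo $p$. So this happens for at most $6T$ primes $p\mid Q$.

For distinct $n_1,\dots,n_m\in\mathbb F_p$, Weil's bound gives
$$\#\{a\in\mathbb F_p:\ a+n_i\in\square_p\text{ for all }i\}\le p2^{-m}+m\sqrt p+m.$$
For $m=\lceil\log_2p\rceil$ this is less than $T/2$. Thus each remaining prime allows only $O(\log y)$ residues $n$ with $n+A\subset\square_p$. The number of possible $n\bmod Q$ is therefore at most $(2y)^{6T}O(\log y)^{\omega(Q)}=Q^{o(1)}$. ∎

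Let $\mathcal P$ be the set of primes $p\equiv1\pmod N$. Densities are taken relative to $\mathcal P$. Call a nonzero solution *admissible* if, for each $p\in\mathcal P$, some translate of its set of exponents lies in $\square_p$. Say that it *avoids* $p$ if some translate lies in $\square_p^\times$.

**Proposition 9.** The primes of $\mathcal P$ avoided by an admissible solution have density zero.

*Proof.* It suffices to show that, for large $y$, an admissible solution $g$ cannot avoid $\omega=\lceil y^{0.9}\rceil$ primes of $\mathcal P\cap(y,2y]$. Suppose it does, and let $Q$ be their product. Let $Q_1$ be a product of $8\omega$ other primes of $\mathcal P\cap(y,2y]$, so that $Q^7\le Q_1\le Q^9$. Put
$$L=QQ_1,\qquad Y=\square_Q^\times\times\square_{Q_1},\qquad D=(\mathbb Z/Q)^\times\times\mathbb Z/Q_1.$$
After multiplication by a power of $q$, the solution $g$ is supported on $Y$.

*Step 1: inversion.* The system
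$$\phi(\zeta^aq)\cdot\sum_{u\in Y}\zeta^{au}x_u=0\qquad(a\in D)$$
has the nonzero solution $x_u=g^{[u]}$. For $a=(a_0,a_1)\in D$, put $a^*=(-1/a_0,a_1)$. By Lemma 5, applied to the maximal minors, there is still a nonzero solution $(x_u)$ when $\phi(\zeta^aq)$ is replaced by $\phi(\zeta^{a^*}q)$. Using this solution, define
$$X(a)=\Bigl(\frac aQ\Bigr)\sum_{u\in Y}\zeta^{a^*u}x_u\quad(a\in D),\qquad X(a)=0\quad(a\notin D).$$
Then $\phi(\zeta^aq)\cdot X(a)=0$ for all $a$. Also $X\ne0$, because the nontrivial additive characters of $\mathbb F_p$ remain linearly independent on $\mathbb F_p^\times$.

Write $X(a)=\sum_v\zeta^{av}x'_v$. Then $x'$ satisfies (3), and we claim that $x'_v=0$ unless $v\in\square_L$. At the primes dividing $Q_1$ this is clear. At $p\mid Q$, the local factor of the Fourier transform is
$$\sum_{a\ne0}\Bigl(\frac ap\Bigr)\zeta_p^{-u/a-va},$$
where $\zeta_p$ is a primitive $p$-th root of unity. If $v$ is a nonresidue, the substitution $a\mapsto u/(va)$ changes the sign of this sum. So the sum vanishes in characteristic zero, and hence in $k$.

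*Step 2: relations along lines.* Call a coset of a subgroup of prime order $p\mid Q$ a *line*. Since $X(a)=0$ whenever $p\mid a$, the $x'_v$ sum to zero on every line. So do the solutions $g_j$ obtained from $x'$ by (4).

Multiply $x'$ by a power of $q$ so that $g_0\ne0$, and keep only the indices $j\in\mathbb Z/Q\times\{0\}$. We obtain solutions $(g_j)_{j\in\mathbb Z/Q}$, not all zero, which sum to zero on lines. The solution $g_j$ is supported on $(\square_Q-j)\times\square_{Q_1}$.

*Step 3: truncation.* Let $n_1$ be the least order of the $g_j$, and let $I=\{j:\operatorname{ord}g_j<n_1+Q_1\}$. For $j\in I$ we have $\operatorname{ord}g_j\in\Lambda_{Q_1}$ and $\operatorname{ord}g_j+j\in\Lambda_Q$. Therefore
$$|I|\le|\Lambda_{Q_1}||\Lambda_Q|\le Q^{o(1)}.$$
Apply Lemma 6, with modulus $Q$, to the truncations of $q^{-n_1}g_j$ modulo $q^{Q_1}$. For each unit $d$, it gives solutions $h_j$, not all zero, with $h_j$ supported on $\square_Q-d^2(j+n_1)$. They vanish for $j\notin I$ and sum to zero on lines.

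*Step 4: counting.* Let $n$ be the least order of the $h_j$, and let $I_0\subset I$ be the set of indices attaining it. Every line meeting $I_0$ meets it at least twice. Changing one prime coordinate at a time, we find $j,j'\in I_0$ such that $j-j'$ is a unit modulo $Q$.

Both $n+d^2(j+n_1)$ and $n+d^2(j'+n_1)$ lie in $\Lambda_Q$. Thus $d^2\in(j-j')^{-1}(\Lambda_Q-\Lambda_Q)$. Since $d$ was arbitrary,
$$Q^{1-o(1)}=|\square_Q^\times|\le|I|^2|\Lambda_Q|^2\le Q^{o(1)},$$
a contradiction. ∎

## 4. Finite-dimensionality

Let $\mathcal N$ be the multiplicative monoid generated by $\mathcal P$, and let $U_r\sum a_nq^n=\sum a_{rn}q^n$. For $E\subset\mathcal P$ and $L\in\mathcal N$, let $\mathcal S_E(L)$ consist of the $g\in\mathbb F_\ell((q))^t$ such that:

1. $g$ is supported on $\square_L$, and no exponent is divisible by a prime $p\in E$ with $p\mid L$;
2. $\phi\cdot U_{r^2}g=0$ whenever $r^2\mid L$.

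This is a vector space of finite dimension $\delta_E(L)$ over $\mathbb F_\ell((q^L))$. It shrinks when $L$ is replaced by a multiple. For $p\in\mathcal P\setminus E$, the operator $U_{p^2}$ maps $\mathcal S_E(Lp^2)$ to $\mathcal S_E(L)$.

Let $\mathcal G_E$ be the set of pairs $(g,z)$ with the following properties. The vector $g\in\mathbb F_\ell[[q]]^t$ has order $0$, the element $z$ lies in $\prod_{p\in\mathcal P}\mathbb Z_p$, and
$$q^ng\in\mathcal S_E(L)\quad\text{whenever }L\in\mathcal N\text{ and }n\equiv z\pmod L.$$
These are closed conditions in a compact space. Hence $\mathcal G_E$ is empty if and only if some $\mathcal S_E(L)$ is zero.

A pair in $\mathcal G_\emptyset$ lies in $\mathcal G_E$ exactly when $z_p+a$ is a unit for every $p\in E$ and every exponent $a$ of $g$. In that case $g$ is admissible and avoids every $p\in E$.

**Lemma 10.** If $p\in\mathcal P\setminus E$ and $\mathcal G_{E\cup\{p\}}=\emptyset$, there is $L_0$ such that $\delta_E(Lp^2)\le\delta_E(L)$ for all $L\in L_0\mathcal N$.

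*Proof.* Choose $L_0$ with $\mathcal S_{E\cup\{p\}}(L_0)=0$. A square modulo $p^2$ that is divisible by $p$ is divisible by $p^2$. So the kernel of $U_{p^2}$ on $\mathcal S_E(Lp^2)$ lies in $\mathcal S_{E\cup\{p\}}(Lp^2)=0$. Finally, $U_{p^2}$ is semilinear for the isomorphism $\mathbb F_\ell((q^{Lp^2}))\to\mathbb F_\ell((q^L))$. ∎

Call $p\in\mathcal P$ *good* if $\mathcal G_{\{p\}}=\emptyset$.

**Proposition 11.** The good primes have density one.

*Proof.* Call a solution $g\in\mathbb F_\ell[[q]]^t$ of order $0$ *tame* if there is $\xi\in\mathbb Q$ such that $\xi+a$ is a square in $\mathbb Q(e^{2\pi i/N})$ for every exponent $a$.

*There are finitely many tame solutions.* By Lemma 7, there are finitely many choices for the first five exponents $a_1,\dots,a_5$. Each curve $y^2=\prod(x+a_i)$ has genus two. By Faltings's theorem [Fa], only finitely many $\xi$ occur. If $g\ne g'$ are tame for the same $\xi$ and $g-g'$ has order $a$, then $q^{-a}(g-g')$ is tame for $\xi+a$. So $a$ is bounded, and finiteness follows.

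By Proposition 9, it now suffices to show that each prime $p_*\in\mathcal P$ which is not good is avoided by an admissible tame solution. By compactness, there is a maximal set $E\ni p_*$ with $\mathcal G_E\ne\emptyset$. It has density zero by Proposition 9.

Let $(g,z)\in\mathcal G_E$ and $p\in\mathcal P\setminus E$. By maximality, some exponent $a$ satisfies $p\mid z_p+a$, and then $p^2\mid z_p+a$. For the least such $a$,
$$\bigl(U_{p^2}(q^{-a}g),\ (z+a)/p^2\bigr)\in\mathcal G_E,\tag{5}$$
because $U_{p^2}$ maps each $\mathcal S_E(Lp^2)$ to $\mathcal S_E(L)$.

Fix one such $p$, and put $\Xi=\{z_p:(g,z)\in\mathcal G_E\}$. Series whose orders are distinct modulo $L$ are linearly independent over $\mathbb F_\ell((q^L))$. So Lemma 10 gives
$$|\Xi\bmod p^{2i}|\le\delta_E(L_0p^{2i})\le\delta_E(L_0)\qquad\text{for all }i.$$
Hence $\Xi$ is finite. By (5), each $\xi\in\Xi$ has a successor $(\xi+a)/p^2\in\Xi$ with $a\in\mathbb Z$. A sequence of successors eventually repeats, so $\Xi\subset\mathbb Q$.

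Now take $(g,z)\in\mathcal G_E$ and put $\xi=z_p$. Let $p'\in\mathcal P\setminus E$ be different from $p$ and prime to the denominators of $\Xi$. Applying (5) at $p'$ gives an integer $a$ with $p'\mid z_{p'}+a$ and $(\xi+a)/p'^2\in\Xi$. Thus $z_{p'}\equiv\xi\pmod{p'}$.

Consequently, for each exponent $n$ of $g$, the number $\xi+n$ is a square modulo a density-one set of primes of $\mathcal P$. By Chebotarev's theorem it is a square in $\mathbb Q(e^{2\pi i/N})$. So $g$ is tame. It is also admissible and avoids $p_*$. ∎

Let $K\subset\bigcup_nk((q^{1/n}))$ be the field of quotients of forms of equal weight on the groups $\Gamma(n)$. For $\beta(\tau)=a\tau+b$ with $a\in\mathbb Q_{>0}$ and $b\in\mathbb Q$, write $h^\beta=h\circ\beta$ for the corresponding substitution in $q$-expansions. It induces an automorphism of $K$.

Fix an index $s$, and from now on write $g=G_s$ and $w=w_s$. For a finite set $\Pi$ of good primes, let $V_\Pi$ be the $K$-span of all $g^{[u]}$ with $u\in\mathbb Z/r^2$, where $r$ ranges over products of powers of primes in $\Pi$.

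**Corollary 12.** The space $V_\Pi$ is finite-dimensional over $K$. It is stable under $\tau\mapsto(\tau+b)/p^2$ for $p\in\Pi$ and $b\in\mathbb Z$.

*Proof.* By Lemma 10, $\delta_\emptyset(L_0r^2)\le\delta_\emptyset(L_0)$ for a suitable $L_0$ and all such $r$. The vector $G=(G_1,\dots,G_t)$ lies in every $\mathcal S_\emptyset(L)$, since $U_{p^2}G=G$ for $p\in\mathcal P$.

Dissect the equations defining $\mathcal S_\emptyset(L_0r^2)$ and divide them by $\phi_1$. This gives a linear system over $K$ of nullity at most $\delta_\emptyset(L_0)$. The components of the $G^{[u]}$ satisfy it, so they span a $K$-space of dimension at most $\delta_\emptyset(L_0)$. This proves finite-dimensionality.

The space $V_\Pi$ is stable under $\tau\mapsto\tau+b/p^2$. Since $w(pn)=w(n)$, it is also stable under $\tau\mapsto p^2\tau$. The latter map is injective and semilinear for an automorphism of $K$, so it is bijective on $V_\Pi$. ∎

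## 5. Proof of Proposition 4

Fix distinct good primes $p_1,p_2$. Let $W_n$ be the $k$-span of the $n^2$ series
$$U_{r^2}(\vartheta g),\qquad r=p_1^ip_2^j,\quad 0\le i,j<n.$$
The next two lemmas together prove Proposition 4.

**Lemma 13.** If $w(a)\ne w(-a)$ for some even $a$, then $\dim_kW_n=n^2$.

*Proof.* Let $\pi\equiv i\pmod2$ be a Gaussian prime whose norm $P$ is a prime not dividing $p_1p_2$. By unique factorization, the coefficient of $q^{r^2P}$ in $\vartheta g$ is
$$\sum_\beta w\bigl(|\operatorname{Re}\beta\pi|\bigr),\tag{6}$$
where $\beta\equiv1\pmod2$ runs over the Gaussian integers of norm $r^2$, up to sign.

Suppose that $\sum\lambda_rU_{r^2}(\vartheta g)=0$, and let $r_0$ be the largest index with $\lambda_{r_0}\ne0$. Since $p_1,p_2\equiv1\pmod4$, there is a primitive $\beta_0\equiv1\pmod2$ of norm $r_0^2$. No other $\beta$ occurring in the relation is a real multiple of $\beta_0$.

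Choose $b$ with $\gcd(a^2+b^2,N)=1$; then $b$ is odd. By Hecke's theorem [He], the arguments of the split Gaussian primes in any invertible residue class are dense in the circle. Choose such primes $\pi_\pm\equiv\beta_0^{-1}(a+ib)\pmod N$ so that the arguments of $\beta_0\pi_\pm$ are very close to that of $i$, with $\pm\operatorname{Re}\beta_0\pi_\pm>0$.

For $\beta\ne\pm\beta_0$, the numbers $\operatorname{Re}\beta\pi_+$ and $\operatorname{Re}\beta\pi_-$ have the same sign and are congruent modulo $N$. Subtracting the two resulting coefficient relations and using (6) gives $\lambda_{r_0}(w(a)-w(-a))=0$, a contradiction. ∎

**Lemma 14.** We have $\dim_kW_n=O(n)$.

*Proof.* We may assume $g\ne0$. Let $J$ be the reduction of the $j$-function, and let $K_1(M)$ be the field of quotients of forms of equal weight on $\Gamma_1(M)$. This field lies in the residue field of the Gauss valuation of $q$-expansions on $\overline{\mathbb Q}(X_1(M))$, so it is finite over $k(J)$. Likewise $K$ is algebraic over $k(J)$.

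*Step 1: coordinates in a fixed function field.* Choose a basis $\mathbf m$ of $V_{\{p_1,p_2\}}$ consisting of power series in $q$, with first entry $g$. By Corollary 12,
$$\vartheta\mathbf m=B_i\,(\vartheta\mathbf m)(q^{p_i^2})\qquad(i=1,2)$$
for unique matrices $B_i$ over $K$.

Their entries lie in some $K_1(M)$. To see this, clear denominators by a form $b$, and keep only the exponents in one class modulo $\mathbb Z$ on which $b$ has a nonzero part $b'$. Multiplying by a suitable power of $b'$ then makes all exponents integral.

Take $M$ divisible by $p_1p_2$, and put $K_0=K_1(M)$. The group $\Gamma_1(M)$ permutes the terms defining $U_{p_i}$, so $U_{p_i}$ preserves $K_0$. For a row vector $c$ over $K_0$,
$$U_{p_i^2}(c\cdot\vartheta\mathbf m)=U_{p_i^2}(cB_i)\cdot\vartheta\mathbf m.$$
Hence $U_{r^2}(\vartheta g)=c_r\cdot\vartheta\mathbf m$ with $c_r$ defined over $K_0$. It remains to bound the poles of $c_r$.

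*Step 2: an auxiliary prime.* Choose a good prime $p>\max(p_1,p_2,[K_0:k(J)])$. Extend $\mathbf m$ to a basis of $V_{\{p_1,p_2,p\}}$, and extend $c_r$ by zeros.

Call the maps $\sigma(\tau)=(\tau+b)/\rho^2$, with $\rho\in\{p_1,p_2,p\}$ and $0\le b<\rho^2$, *steps*. Write $\mathbf m^\sigma=A_\sigma\mathbf m$ and $\vartheta^\sigma=a_\sigma\vartheta$, with $A_\sigma$ and $a_\sigma$ defined over $K$. Choose $0\ne P\in k[X]$ such that all entries of the $P(J)A_\sigma$ and $P(J)a_\sigma$ are integral over $k[J]$.

For a valuation $v$ of $\overline K$, trivial on $k$, put
$$\lambda_v(z)=\begin{cases}v(P(z)),&v(z)\ge0,\\-Cv(z),&v(z)<0,\end{cases}$$
where $C$ bounds the degrees of the coefficients in the equations of integrality. Substituting $\beta$ into those equations shows that the entries of $A_\sigma^\beta$ and $a_\sigma^\beta$ have valuation at least $-\lambda_v(J^\beta)$.

We have
$$U_{r^2}(\vartheta g)=r^{-2}\sum_{b\bmod r^2}(\vartheta g)\Bigl(\frac{\tau+pb}{r^2}\Bigr).\tag{7}$$
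Each $h\in\{\vartheta,g\}$ has square exponents and is fixed by $U_{p^2}$. Therefore
$$h(\tau)=p^{1-4n}\sum_{b\bmod p^{4n-1}}h\Bigl(\frac{\tau+pb}{p^{4n}}\Bigr).$$
So each factor $h((\tau+pb)/r^2)$ in (7) is a $k$-combination of series $h^\epsilon$, where $\epsilon(\tau)=(\tau+pb')/(p^{4n}r^2)$ and $0\le pb'<p^{4n}r^2$.

Factor $\epsilon=\sigma_\nu\circ\dots\circ\sigma_1$ into $\nu\le4n$ steps, taking the $2n$ steps with denominator $p^2$ first. Put $\beta_\mu=\sigma_\mu\circ\dots\circ\sigma_1$ and $\beta_0=\mathrm{id}$. Then
$$\mathbf m^\epsilon=A_{\sigma_\nu}^{\beta_{\nu-1}}\cdots A_{\sigma_1}^{\beta_0}\,\mathbf m,\tag{8}$$
and similarly for $\vartheta$. For $\mu\ge1$, the map $\beta_\mu$ has the form
$$\beta(\tau)=\frac{\tau+pb}{p^{2e}s},\qquad e\ge1,\quad s\mid r^2,\quad s\le p^{2e},\quad s=1\text{ unless }e=2n.\tag{9}$$

**Claim.** There is an effective divisor $\sum d_x\,x$ of $K_0$ with the following property. Each place $x$ has an extension $v$ to $\overline K$ such that $\lambda_v(J^\beta)\le d_x$ for $\beta=\mathrm{id}$ and for all $\beta$ in (9), for all $n$ exceeding a fixed bound.

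Given the claim, (7) and (8) show that the entries of $c_r$ have poles bounded by $8n\sum d_x\,x$. Such functions form a $k$-space of dimension $O(n)$, which proves the lemma.

*Step 3: proof of the claim.* Let $\mathcal E/k(J)$ be an elliptic curve with invariant $J$. By the Tate uniformization, for $\beta$ as in (9), $J^\beta$ is the invariant of the quotient of $\mathcal E$ by a cyclic group of order $p^{2e}s$. All these groups contain the same subgroup $H$ of order $p$, generated by $q^{1/p}$.

By Igusa's theorem [Ig], the Galois group of $k(J)$ acts on the subgroups of order $p$ through the full group $PSL_2(\mathbb F_p)$. That group has no proper subgroup of index less than $p$, so the Galois group of $K_0$ is still transitive. By choosing the extension $v$ of $x$, we can therefore place $H$ in any of the $p+1$ positions relative to $v$.

*Cusps.* If $v(J)<0$, choose $v$ so that $H\ne\mu_p$ in the Tate uniformization at $v$. The $p$-part of the isogeny divides $-v(J)$ by $p^{2e}$, and the remaining part multiplies it by at most $s$. So $0<-v(J^\beta)\le-v(J)$. This bounds $\lambda_v(J^\beta)$ at the finitely many cusps.

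*Other places.* Suppose $v(J)\ge0$, and denote reduction by a bar. Since $\ell\nmid ps$, both projections of $X_0(p^{2e}s)$ to the $j$-line have ramification indices at most $12$ away from the cusps. Thus
$$\lambda_v(J^\beta)\le12\deg(P)\,v(J-\bar J),$$
which depends only on $x$. There are finitely many supersingular places. So it remains to obtain $d_x=0$ at all but finitely many ordinary places.

We use the following facts about ordinary elliptic curves over $k$ [Ko, §4.2].

- At least $p-1$ of the $p+1$ isogenies of degree $p$ are *descending*, meaning that they multiply the conductor of the endomorphism ring by $p$.
- After a descending isogeny, every isogeny of degree $p$ other than its dual is descending.
- Isogenies of degree prime to $p$ preserve the $p$-part of the conductor.

Choose $v$ so that $H$ reduces to the kernel of a descending isogeny. Then $p^{2e}$ divides the conductor attached to $\overline{J^\beta}$. Hence $P(\overline{J^\beta})\ne0$ for $e\ge e_0$, where $e_0$ depends only on $P$.

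For $n\ge e_0$, the remaining maps $\beta$ have $s=1$ and $e<e_0$, so they give finitely many functions $J^\beta$. Each of the corresponding nonzero functions $P(J^\beta)$, as well as $P(J)$, vanishes above only finitely many places $x$. This proves the claim. ∎

This completes the proofs of Proposition 4 and Theorem 3.

## 6. Proofs of Theorems 1 and 2

Each generating function to be treated has main term $\Psi(q^e)\sum a(n)q^n$. Put $F=\sum a(n)q^{\delta n+\rho}$, as follows.

| Case | Sequence | $e$ | $\delta n+\rho$ | $F$ | Level |
|---|---|---|---|---|---|
| I | $2c_{3,o}$ | 1 | $8n+1$ | $\eta(16\tau)^3/\eta(8\tau)^3=q+3q^9+6q^{17}+\cdots$ | 128 |
| II | $\mathrm{ou}$ | 2 | $12n+1$ | $\eta(24\tau)^2/\eta(12\tau)^2=q+2q^{13}+3q^{25}+6q^{37}+\cdots$ | 288 |
| III | $\mathrm u$ | 1 | $12n-1$ | $\eta(12\tau)^{-2}=q^{-1}+2q^{11}+\cdots$ | 144 |

Each $F$ is weakly holomorphic of integral weight, with a real character.

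Suppose that $m$ divides all but finitely many values of $c_{3,o}$, $\mathrm{ou}$ or $\mathrm u$ on the class $r\bmod M$. For a large prime $p$, pass to a subclass modulo $Mp$ containing none of the exceptions. In cases I and II, choose it so that $4n+1$, respectively $3n+1$, is a nonresidue modulo $p$. This removes the second terms in (1) and (2).

Call the new class $r\bmod M$ again. The change affects neither (C2), by [AE, Thm. 7.2], nor the condition that $3\mid M$ and $r\equiv2\pmod3$.

Replace $q$ by $q^{72/e}$ and use $q^9\Psi(q^{72})=\sum_{x\ge1}\chi_{-4}(x)q^{(3x)^2}$. Theorem 3 applies with $h=0$ and
$$f_{3x}=\chi_{-4}(x)\sum_{n\equiv r-e(x^2-1)/8\ (M)}a(n)\,q^{(72/e)(n+\rho/\delta)}\qquad(x\text{ odd}),$$
all other $f_n$ being zero. This sequence is odd. So, whenever $n\equiv r-eT_j\pmod M$ for some $j$,
$$m\mid a(n)\ \text{ in case I},\qquad m\mid2a(n)\ \text{ in cases II and III}.\tag{10}$$
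We can choose $j$ independently modulo powers of distinct primes, and $T_0=0$, $T_1=1$. Hence we can always make
$$v=\delta(r-eT_j)+\rho$$
prime to $\delta M$.

### The prime 2

Let $\varphi(q)=\sum_{y\in\mathbb Z}q^{y^2}$, so that $\varphi^2\equiv1\pmod4$. In cases I and II respectively,
$$F=\frac{\vartheta}{\varphi(-q^8)}\equiv\vartheta\,\varphi(-q^8),\qquad F=\frac{\eta(24\tau)}{\varphi(-q^{12})}\equiv\eta(24\tau)\varphi(-q^{12})\pmod4.$$
Here $\eta(24\tau)=\sum_{x\ge1}\chi_{12}(x)q^{x^2}$. For $\delta=8$ or $12$, a prime congruent to $1$ modulo $\delta$ has a unique representation $x^2+\delta y^2$ with $x,y>0$. So $a(n)\equiv2\pmod4$ whenever $\delta n+1$ is prime. By Dirichlet's theorem and (10), $4\nmid m$ in case I and $8\nmid m$ in case II.

In case I we also have $F\equiv\vartheta\pmod2$, so every $a(T_b)$ is odd. Thus $2\mid m$ forces $r\notin R_M$.

In case III, $a(2n)\equiv p(n)\pmod2$, where $p(n)$ is the partition function. It takes odd values on every arithmetic progression [Rd]. Choosing $r-T_j$ even in (10) gives $4\nmid m$.

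### Odd primes

Let $\ell\mid m$ be an odd prime. Passing to a subclass, we may assume $6\ell\mid M$. If $3\nmid M$ originally, choose the subclass with $3\mid r$.

We use two known facts. Suppose that a weakly holomorphic form $F$ of integral weight and level $N$, with real character and integer coefficients, vanishes modulo $\ell$ on the exponents $v\bmod L$.

1. It also vanishes on $d^2v\bmod L$ for every unit $d$ (cf. [Rd]). Indeed, a suitable $\gamma\in\Gamma_0(\ell NL^2)$ sends $F^{[v]}$ to $\pm F^{[d^2v]}$, and the $q$-expansion principle applies.
2. If $p\parallel L$ and $p\nmid\ell N$, it vanishes on all nonzero exponents congruent to $v$ modulo $L/p$ [Rm, Thm. D(3)].

By (10), our $F$ vanishes modulo $\ell$ on the unit class $v\bmod\delta M$. By fact 1, the modulus can be reduced to $8$ times the product of the odd primes dividing $M$. By fact 2, it follows that
$$F\text{ vanishes modulo }\ell\text{ on all exponents congruent to }v\text{ modulo }8\ell.\tag{11}$$
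In cases II and III, we used here that all exponents are congruent modulo 3. In case III the parity of $T_j$ can be chosen freely, so $8\ell$ may be replaced by $\ell$ in (11).

**The prime $\ell=3$.** In cases II and III, the first two coefficients of $F$ contradict (11).

In case I with $r\not\equiv2\pmod3$, choose $T_j\equiv r\pmod3$. Then $a(0)=1$ contradicts (11). So $3\mid m$ forces $3\mid M$ and $r\equiv2\pmod3$ for the original class.

Since
$$(-q;q)^3_\infty\equiv(-q^3;q^3)_\infty\pmod3,\tag{12}$$
the form $\frac13F^{[2\bmod3]}=2q^{17}+\cdots$ has integer coefficients. It has level $1152$ and a real character. If $9\mid m$, then $r\equiv2\pmod3$, and we choose $T_j\equiv0\pmod3$. The argument for (11) then shows that this form vanishes modulo 3, which is false. So $9\nmid m$.

**The primes $\ell\ge5$.** Let $\Theta=q\,d/dq$. For forms modulo $\ell$ of level prime to $\ell$, with poles allowed at the cusps, the *filtration* is the weight remaining after all factors of the Hasse invariant are removed. Forms of distinct filtrations have linearly independent expansions. If the filtration is prime to $\ell$, then $\Theta$ raises it by exactly $\ell+1$. See [Ka] and [Gr, §4].

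The series $\Theta^iH$, for $1\le i\le\ell-1$, span the same space as the $H^{[u]}$ with $u\in\mathbb F_\ell^\times$. So if their filtrations are distinct, then $H$ is nonzero on every unit class modulo $\ell$.

Let $H$ be an eta quotient of weight $0$ and level prime to $\ell$, with $\Theta H\not\equiv0$. Then $H$ is a unit away from the cusps, and $\Theta H/H$ is holomorphic of weight $2<\ell-1$. Hence $\Theta^iH$ has filtration $2+(i-1)(\ell+1)$ for $1\le i\le\ell-1$.

In case I this contradicts (11) directly. In case II it does so when applied to each summand of the classical dissection
$$(-q;q)_\infty^2=\frac{[8]^5}{[2]^3[16]^2}+2q\frac{[4]^2[16]^2}{[2]^3[8]},\qquad[d]=(q^d;q^d)_\infty,$$
which separates the two classes of exponents of $F$ modulo 8. The coefficients in the table show that $\Theta H\not\equiv0$ in each instance.

In case III, $\Theta F$ has filtration $\ell$, and $\Theta^2F=E_4(12\tau)F$. For $\ell\ge7$, the series $\Theta^iF$ therefore has filtration $3+(i-2)(\ell+1)$ for $2\le i\le\ell-1$. Again (11) fails.

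For $\ell=5$ in case III, note that $T_j$ takes the values $0,1,3$ modulo 5. So we can arrange $r-T_j\equiv0$ or $1\pmod5$. Then $a(0)=1$ or $a(1)=2$ contradicts (11).

This proves Theorem 2. ∎

### Completion of the proof of Theorem 1

(a) We have shown that $m\mid6$, that $2\mid m$ implies (C2), and that $3\mid m$ implies $3\mid M$ and $r\equiv2\pmod3$. Return to the original progression. Since $T_j\not\equiv2\pmod3$, equations (1) and (12) give
$$c_{3,o}(n)\equiv-p_{3,do}(n+1)\equiv[q^n]\Psi(q^2)\pmod3\qquad(n\equiv2\bmod 3).\tag{13}$$
If $r\in S_M$, the progression contains infinitely many numbers $j(j+1)$. So $3\mid m$ also forces $r\notin S_M$. The sufficiency of (C2) and (C3) is [AE, Thm. 7.1].

(b) If $r\notin S_M$, the assertion follows from (1) and (a). If $r\in S_M$, then (1) shows that the gcd is odd. It therefore divides $c_{3,o}(n)$ on a subclass modulo $Mp$, with $p$ large, that contains no number $j(j+1)$. By (a), the gcd is $1$ or $3$, and it can be $3$ only if $3\mid M$ and $r\equiv2\pmod3$. Equation (13) excludes that possibility.

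(c) Equidistribution modulo $b$ implies $b\mid c_{3,o}(Mn+r)$, so $b\mid6$ by (a). Even and odd side ranks are never equinumerous at positive weight [AE, Thm. 6.5]. Hence $b=3$, and (a) gives (C3).

Conversely, the rank classes $1$ and $2$ modulo 3 are always equinumerous. By [AE, Thm. 6.6], the difference between the classes $0$ and $1$ has generating function
$$\frac{\Phi_3(q)}{(q^3;q^6)_\infty}-\Phi_3(q^2),$$
where $\Phi_3$ is supported on triangular numbers. Under (C3), neither term has an exponent congruent to $r$ modulo $M$. ∎
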